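\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\PV}{\textnormal{P.V.}}
\newcommand{\norm}[2][]{\left\|{#2}\right\|_{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary regularity of a censored nonlocal operator]{A direct proof of boundary regularity for an isotropically censored nonlocal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chan's $C^{1,\alpha}$ estimate up to the boundary for the nonlocal operator whose range at each point is the distance to the boundary. One Gaussian barrier replaces the Harnack inequalities, the Liouville theorem and the blow-up of the original proof. A separate appendix makes the range of $\alpha$ explicit.
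\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting and the operator}

Fix $n\geq1$, $s\in(0,1)$ and a bounded $C^{1,1}$ domain $\Omega\subset\R^n$, and put $d(x)=\dist(x,\p\Omega)$. Chan \cite{Chan} introduced the operator
\begin{equation}\label{eq:op}
\begin{split}
\cL_\Omega u(x)
&=C_{n,s}\,d(x)^{2s-2}\,\PV\int_{B_{d(x)}(x)}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy\\
&=\frac{C_{n,s}}{2}\int_{B_1}\frac{2u(x)-u(x+d(x)y)-u(x-d(x)y)}{d(x)^2\,|y|^{n+2s}}\,dy,
\end{split}
\end{equation}
normalized by $\frac12C_{n,s}\int_{B_1}|y|^{2-n-2s}\,dy=n$. The same formula defines $\cL_U$ for any open set $U\subsetneq\R^n$. It makes sense for functions in $C(\overline U)$ that belong to $C^{2s+}$, that is, locally to $C^{2s+\eps}$ for some $\eps>0$.

Three properties can be read off \eqref{eq:op}.
\begin{itemize}
\item[(P1)] $|\cL_U w(x)|\leq n[\nabla w]_{C^{0,1}(B_{d(x)}(x))}$. In particular, $\cL_U$ annihilates affine functions.
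\item[(P2)] If $w\geq w(x)$ in $B_{d(x)}(x)$, then
\[
\cL_U w(x)=-C_{n,s}\,d(x)^{2s-2}\int_{B_{d(x)}(x)}\frac{w(y)-w(x)}{|x-y|^{n+2s}}\,dy\leq0.
\]
\item[(P3)] The operator commutes with rigid motions of the domain, and $w_r(x)=w(rx)$ satisfies $\cL_{U/r}w_r(x)=r^2\cL_Uw(rx)$.
\end{itemize}

Unless stated otherwise, $C,c>0$ depend only on $n$, $s$, $\Omega$ and the H\"older exponents involved.

\subsection{Main results}

We are concerned with solutions $u\in C^{2s+}(\Omega)\cap C(\overline\Omega)$ of
\begin{equation}\label{eq:main}
\begin{cases}
\cL_\Omega u=f&\text{in }\Omega,\\
u=0&\text{on }\p\Omega.
\end{cases}
\end{equation}
Our purpose is to reprove the main theorem of \cite{Chan}.

\begin{thm}[Regularity up to the boundary]\label{thm:main}
There is $\alpha_0\in(0,1)$, depending only on $n$ and $s$, with the following property. Let $\alpha\in(0,\alpha_0)$, let $u\in C^{2s+}(\Omega)\cap C(\overline\Omega)$ solve \eqref{eq:main}, and assume that $f\in X$, where
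\begin{enumerate}
\item $X=L^\infty(\Omega)$ if $s\in(\frac12,1)$;
\item $X=C^{\alpha+1-2s}(\Omega)$ if $s\in(0,\frac12]$.
\end{enumerate}
Then $u\in C^{1,\alpha}(\overline\Omega)$ and $\norm[C^{1,\alpha}(\overline\Omega)]{u}\leq C\norm[X]{f}$.
\end{thm}

In \cite{Chan} the dimension is fixed and the threshold is written $\alpha_0(s)$. It is obtained there from a Harnack constant that may depend on $n$, so Theorem \ref{thm:main} has the strength of what is proved there. Its proof occupies Sections \ref{sec:prelim}--\ref{sec:proof}. Appendix \ref{sec:app}, on which those sections do not rely, goes further and removes the dependence on $n$. Set
\[
\bar\alpha(s)=2s-1\quad\text{if }s>\tfrac12,
\qquad
\bar\alpha(s)=2s\quad\text{if }s\leq\tfrac12.
\]

\begin{thm}[Explicit exponents]\label{thm:explicit}
The conclusion of Theorem \ref{thm:main} holds for every $\alpha\in(0,\bar\alpha(s))$. In particular, $\alpha_0$ can be chosen to depend on $s$ alone.
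\end{thm}

\subsection{Main ideas}

Everything reduces to the decay of the oscillation of $u/d$ near a boundary point. In \cite{Chan} this decay is proved for one-dimensional solutions, using an interior Harnack inequality. It is then turned into a Liouville theorem in the half space, which is brought back to $\Omega$ by a blow-up.

We prove the decay in $\Omega$ itself. Let $w\geq0$ be a super-solution, and compare it with a multiple $t\varphi$ of Hopf's Gaussian barrier in a ball tangent to $\p\Omega$ from inside. The barrier is a strict sub-solution away from the center, so a negative minimum of $w-t\varphi$ must lie near the center. From there the operator sees the whole concentric ball of half the radius, and (P2) bounds the integral of $w$ over that ball by $Ct$. Thus one minimum point gives
\[
\text{interior average of }w/d\ \lesssim\ \text{value of }w/d\text{ near the boundary}.
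\]
The left-hand side is linear in $w$. If $md\leq u\leq Md$, we can therefore add the inequalities for $u-md$ and $Md-u$, and the oscillation of $u/d$ drops by a fixed factor.

Apart from elementary geometry of $C^{1,1}$ domains, the only result we quote is the interior regularity of the fractional Laplacian.

\subsection{Related works}

Trapping a solution between two multiples of the distance is Krylov's method \cite{Krylov}; see also \cite[Theorem 9.31]{GT}. Ros-Oton and Serra \cite{RS14} adapted it to the fractional Laplacian, and Section \ref{sec:osc} follows their scheme. The barrier is that of Hopf \cite{Hopf}. Using the nonlocal term at a contact point to control an integral goes back to Silvestre \cite{Sil}, and is how the weak Harnack inequality is proved in \cite{RS19}. The passage to $\Ds$ in Lemma \ref{lem:int} is taken from \cite{Chan}. Our contribution is to observe that these devices apply directly to $\cL_\Omega$, despite its variable range, and merge into the single Lemma \ref{lem:Hopf}. Svinger \cite{Svinger} has treated a symmetrized version of the operator, again through a Liouville theorem and a blow-up.

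\section{Preliminary results}\label{sec:prelim}

Let $\nu$ be the inner unit normal. For $x\in\Omega$ let $x^*$ be a nearest boundary point, so that $x=x^*+d(x)\nu(x^*)$. As $\Omega$ is $C^{1,1}$, we can fix $b>0$ such that:
\begin{itemize}
\item for $z\in\p\Omega$, the balls $B_b(z+b\nu(z))$ and $B_b(z-b\nu(z))$ lie in $\Omega$ and in $\R^n\setminus\Omega$, respectively;
\item $\nu$ is Lipschitz with constant $1/b$, and $d$ is $C^{1,1}$ in $\Omega\cap\{d<b\}$ with bounded Hessian.
\end{itemize}
The two balls give $b-|x-z-b\nu(z)|\leq d(x)\leq|x-z+b\nu(z)|-b$ for $x\in\Omega$. Together with $\sqrt{b^2+t}\leq b+t/(2b)$, this yields
\begin{equation}\label{eq:flat}
|d(x)-(x-z)\cdot\nu(z)|\leq\frac{|x-z|^2}{2b}\qquad\text{for }x\in\Omega,\ z\in\p\Omega.
\end{equation}
By (P1),
\begin{equation}\label{eq:Ld}
|\cL_\Omega d|\leq C\qquad\text{in }\Omega\cap\{d<b/2\}.
\end{equation}

Write $\Ds W(x)=\PV\int_{\R^n}(W(x)-W(y))|x-y|^{-n-2s}\,dy$. Suppose $W\in L^\infty(\R^n)$ and $\Ds W=F$ in $B_{\rho'}$ in the sense of distributions. For $\rho<\rho'$, $\gamma\in(0,2s)$ and $\beta\in(0,1)$, with $\gamma$ and $\beta+2s$ not integers,
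\begin{align}
\norm[C^\gamma(B_\rho)]{W}&\leq C\bigl(\norm[L^\infty(\R^n)]{W}+\norm[L^\infty(B_{\rho'})]{F}\bigr),\label{eq:frac1}\\
\norm[C^{\beta+2s}(B_\rho)]{W}&\leq C\bigl(\norm[L^\infty(\R^n)]{W}+\norm[C^\beta(B_{\rho'})]{W}+\norm[C^\beta(B_{\rho'})]{F}\bigr),\label{eq:frac2}
\end{align}
where $C$ depends on $n$, $s$, the exponent and the radii. These are \cite[Corollaries 2.5 and 2.4]{RS14}, after mollifying, scaling and covering.

\begin{lem}[Interior estimates]\label{lem:int}
Let $U$ be open, with $0\in U$ and $\dist(0,\p U)=1$. Suppose $w\in C^{2s+}(B_{1/2})\cap C(\overline U)$ solves $\cL_Uw=g$ in $B_{1/2}$, and put $N=\norm[L^\infty(U\cap B_2)]{w}$. For $\gamma$ and $\beta$ as above, and with $C$ independent of $U$,
\begin{enumerate}
\item[(a)] $\norm[C^\gamma(B_{1/4})]{w}\leq C\bigl(N+\norm[L^\infty(B_{1/2})]{g}\bigr)$;
\item[(b)] $\norm[C^{\beta+2s}(B_{1/4})]{w}\leq C\bigl(N+\norm[C^\beta(B_{1/2})]{g}\bigr)$.
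\end{enumerate}
\end{lem}

\begin{proof}
Let $W=w$ in $U\cap B_2$ and $W=0$ elsewhere, and let $d=\dist(\cdot,\p U)$. For $x\in B_{1/2}$ we have $\frac12<d(x)<\frac32$ and $B_{d(x)}(x)\subset U\cap B_2$. Splitting the integral that defines $\Ds W$ gives
\begin{equation}\label{eq:split}
\Ds W=\frac{d^{2-2s}}{C_{n,s}}\,g+\frac{|\mathbb S^{n-1}|}{2s}\,d^{-2s}W-T,
\qquad
T(x)=\int_{|y-x|>d(x)}\frac{W(y)}{|x-y|^{n+2s}}\,dy.
\end{equation}
The kernel in $T$ may be replaced by the bounded Lipschitz function $(|x-y|\vee\frac12)^{-n-2s}$. Moreover, $|B_{d(x)}(x)\triangle B_{d(\bar x)}(\bar x)|\leq C|x-\bar x|$ because $d$ is Lipschitz. Hence $\norm[C^{0,1}(B_{1/2})]{T}\leq CN$, and \eqref{eq:frac1} gives (a) in every ball $B_\rho$ with $\rho<\frac12$.

For (b), a bound for $W$ in $C^\sigma$, with $0<\sigma\leq\beta$, bounds the right-hand side of \eqref{eq:split} in $C^\sigma$. By \eqref{eq:frac2} it then bounds $W$ in $C^{\sigma+2s}$ in any smaller ball, provided $\sigma+2s$ is not an integer. Starting from (a), finitely many such steps reach $C^\beta$, and one more gives (b).
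\end{proof}

\section{The barrier}\label{sec:barrier}

\subsection{A Gaussian sub-solution}

\begin{lem}[Barrier]\label{lem:barrier}
Given $a,R>0$, there is $\lambda=\lambda(n,s,a,R)\geq1$ such that, for any open $U\subsetneq\R^n$ and $p\in\R^n$, the function $\Gamma(x)=e^{-\lambda|x-p|^2}$ satisfies
\[
\cL_U\Gamma(x)\leq-\Gamma(x)\qquad\text{whenever }x\in U,\ |x-p|\geq a,\ \dist(x,\p U)\leq R.
\]
\end{lem}

\begin{proof}
Take $p=0$. Since $\Gamma(x\pm h)=\Gamma(x)e^{\lambda(\mp2x\cdot h-|h|^2)}$ and $e^t\geq1+t+\frac12t_+^2$,
\[
\Gamma(x+h)+\Gamma(x-h)-2\Gamma(x)\geq\Gamma(x)\Bigl(-2\lambda|h|^2+\frac{\lambda^2}{2}\bigl(2|x\cdot h|-|h|^2\bigr)_+^2\Bigr).
\]
Insert $h=\dist(x,\p U)\,y$ in \eqref{eq:op} and rotate so that $x=|x|e_n$. We obtain
\[
-\cL_U\Gamma(x)\geq\Gamma(x)\biggl(-2n\lambda+\frac{C_{n,s}\lambda^2}{4}\int_{B_1}\frac{(2a|y_n|-R|y|^2)_+^2}{|y|^{n+2s}}\,dy\biggr).
\]
The integral is positive, so the bracket exceeds $1$ for large $\lambda$.
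\end{proof}

\subsection{Upper and lower bounds}

We use the barrier twice, centered first outside $\Omega$ and then inside.

\begin{lem}[Linear growth]\label{lem:linear}
If $u$ solves \eqref{eq:main} with $|f|\leq1$, then $|u|\leq Cd$ in $\Omega$.
\end{lem}

\begin{proof}
Fix $x\in\Omega$, and take $\Gamma$ with $p=x^*-b\nu(x^*)$, $a=b$ and $R=\diam\Omega$. The function
\[
\Phi=2e^{\lambda(b+R)^2}\bigl(e^{-\lambda b^2}-\Gamma\bigr)
\]
is non-negative in $\overline\Omega$ and satisfies $\cL_\Omega\Phi\geq2$ in $\Omega$. By (P2), $\Phi\pm u$ attains its minimum on $\p\Omega$, so $|u|\leq\Phi$. Since $\Phi(x^*)=0$ and $|\nabla\Phi|\leq C$, we get $|u(x)|\leq Cd(x)$.
\end{proof}

\begin{lem}[Quantitative Hopf lemma]\label{lem:Hopf}
Let $p\in\Omega$, $r=d(p)$ and $K\geq0$. Suppose $w\in C^{2s+}(B_r(p))\cap C(\overline\Omega)$ satisfies
\[
\begin{cases}
\cL_\Omega w\geq-K&\text{in }B_r(p),\\
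w\geq0&\text{in }\Omega\cap B_{3r}(p).
\end{cases}
\]
Then, with $C_0=C_0(n,s)$,
\[
\frac1{r^{n+1}}\int_{B_{r/2}(p)}w\leq C_0\Bigl(\frac{w(x)}{r-|x-p|}+Kr\Bigr)\qquad\text{for all }x\in B_r(p).
\]
\end{lem}

\begin{proof}
By (P3), applied to $r^{-1}w(p+r\,\cdot)$, we may assume $p=0$ and $r=1$. Constants in this proof depend only on $n$ and $s$. Take $\lambda$ from Lemma \ref{lem:barrier} with $a=\frac14$ and $R=2$, and set $\varphi(y)=e^{\lambda(1-|y|^2)}-1$. Then $\varphi\geq1-|y|$ in $B_1$ and $\varphi\leq0$ outside $B_1$. As $d<2$ in $B_1$, Lemma \ref{lem:barrier} and (P1) give
\[
\cL_\Omega\varphi\leq-1\quad\text{in }B_1\setminus B_{1/4},
\qquad
|\cL_\Omega\varphi|\leq C\quad\text{in }B_1.
\]

Fix $x\in B_1$ and any $t>\frac{w(x)}{1-|x|}+K$. The function $\psi=w-t\varphi$ is negative at $x$ and non-negative in $(\overline\Omega\cap B_3)\setminus B_1$. It therefore attains a negative minimum over $\overline\Omega\cap B_3$ at some $x_0\in B_1$. Since $B_{d(x_0)}(x_0)\subset\Omega\cap B_3$, property (P2) applies at $x_0$.

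If $|x_0|\geq\frac14$, then $\cL_\Omega\psi(x_0)\geq t-K>0$, contrary to (P2). So $|x_0|<\frac14$, whence $\frac34<d(x_0)<\frac54$ and $B_{1/2}\subset B_{d(x_0)}(x_0)$. Using (P2) and $\psi(x_0)<0$,
\[
-K-Ct\leq\cL_\Omega\psi(x_0)\leq-c\int_{B_{1/2}}\bigl(\psi-\psi(x_0)\bigr)\leq-c\int_{B_{1/2}}w+Ct.
\]
As $K<t$, this gives $\int_{B_{1/2}}w\leq C_0t$. Now let $t$ decrease to $\frac{w(x)}{1-|x|}+K$.
\end{proof}

\section{Decay of oscillation at the boundary}\label{sec:osc}

Define
\[
\omega(r)=\sup_{u,z}\ \osc_{\Omega\cap B_r(z)}\frac ud,
\]
where $z$ runs over $\p\Omega$ and $u$ over the solutions of \eqref{eq:main} with $|f|\leq1$. The function $\omega$ is non-decreasing, and it is bounded by Lemma \ref{lem:linear}.

\begin{prop}[Improvement of oscillation]\label{prop:osc}
There is $\alpha_*=\alpha_*(n,s)\in(0,1)$ such that
\begin{equation}\label{eq:decay}
\omega(\rho r)\leq C\rho^{\alpha_*}\bigl(\omega(r)+r\bigr)\qquad\text{for }0<\rho\leq1,\ 0<r\leq b.
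\end{equation}
In particular, $\omega(r)\leq Cr^\alpha$ for all $r>0$ and $\alpha\in(0,\alpha_*]$.
\end{prop}

\begin{proof}
Fix $u$, $z$ and $r\leq b/4$, and let $m$ and $M$ be the infimum and supremum of $u/d$ in $\Omega\cap B_{5r}(z)$. The functions
\[
w_1=u-md,\qquad w_2=Md-u
\]
are non-negative in that set. By Lemma \ref{lem:linear} and \eqref{eq:Ld}, they satisfy $|\cL_\Omega w_i|\leq C$ where $d<2r$.

Put $p_0=z+r\nu(z)$ and $D=B_{r/4}(p_0)$. Given $x\in\Omega\cap B_{r/16}(z)$, let $p=x^*+r\nu(x^*)$. Then $d(p)=r$ and $r-|x-p|=d(x)$. Since $|x^*-z|<r/8$, we also have $|p-p_0|\leq r/4$. Hence $D\subset B_{r/2}(p)$ and $B_{3r}(p)\subset B_{5r}(z)$, and Lemma \ref{lem:Hopf} gives
\[
\frac1{r^{n+1}}\int_Dw_i\leq C_0\Bigl(\frac{w_i(x)}{d(x)}+Cr\Bigr),\qquad i=1,2.
\]
Add the inequality for $w_1$ at $x$ to the one for $w_2$ at any $y\in\Omega\cap B_{r/16}(z)$. In $D$ we have $w_1+w_2=(M-m)d\geq\frac34(M-m)r$. So, for some $c_0=c_0(n,s)\in(0,\frac12]$,
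\[
c_0(M-m)\leq(M-m)-\Bigl(\frac{u(y)}{d(y)}-\frac{u(x)}{d(x)}\Bigr)+Cr.
\]
Taking suprema and renaming $5r$ as $r$, we find
\[
\omega(r/80)\leq(1-c_0)\,\omega(r)+Cr\qquad\text{for }r\leq b.
\]
Since $1-c_0\geq\frac12$, iteration gives
\[
\omega(80^{-k}r)\leq(1-c_0)^k\Bigl(\omega(r)+2Cr\sum_{j\geq0}40^{-j}\Bigr).
\]
This proves \eqref{eq:decay} with $80^{-\alpha_*}=1-c_0$. The last assertion follows by taking $r=b$, because $\omega$ is bounded.
\end{proof}

\section{Proof of the regularity up to the boundary}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\alpha_0=\alpha_*\wedge\bar\alpha(s)$ and assume $\norm[X]{f}\leq1$. All we use about $\alpha$ is that
\begin{equation}\label{eq:hyp}
0<\alpha<\bar\alpha(s)\qquad\text{and}\qquad\omega(r)\leq Cr^\alpha\quad\text{for all }r>0.
\end{equation}

\medskip
\noindent\textit{Step 1: Expansion at the boundary.}
By \eqref{eq:hyp} and Lemma \ref{lem:linear}, $u/d$ has a limit $Q_z$ at each $z\in\p\Omega$, with $|Q_z|\leq C$ and $|u(x)/d(x)-Q_z|\leq C|x-z|^\alpha$. By \eqref{eq:flat}, the affine function $\ell_z(x)=Q_z(x-z)\cdot\nu(z)$ satisfies
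\begin{equation}\label{eq:expand}
|u(x)-\ell_z(x)|\leq C|x-z|^{1+\alpha}\qquad\text{for all }x\in\Omega.
\end{equation}

\medskip
\noindent\textit{Step 2: Estimates in interior balls.}
Let $x\in\Omega$, $r=d(x)$ and $U=(\Omega-x)/r$, and put
\[
w(\xi)=r^{-1-\alpha}(u-\ell_{x^*})(x+r\xi).
\]
By \eqref{eq:expand}, $|w|\leq C$ in $U\cap B_2$. By (P1) and (P3), $\cL_Uw(\xi)=r^{1-\alpha}f(x+r\xi)$, where $r\leq\diam\Omega$. Apply Lemma \ref{lem:int}(a) with $\gamma=1+\alpha$ if $s>\frac12$, and Lemma \ref{lem:int}(b) with $\beta=1+\alpha-2s$ if $s\leq\frac12$. Both choices are admissible because $0<\alpha<\bar\alpha(s)$. We get $\norm[C^{1,\alpha}(B_{1/4})]{w}\leq C$, and so
\begin{equation}\label{eq:grad}
|\nabla u(x)-\nabla\ell_{x^*}|\leq Cd(x)^\alpha,\qquad[\nabla u]_{C^\alpha(B_{d(x)/4}(x))}\leq C.
\end{equation}
In particular, $|\nabla u|\leq C$ in $\Omega$.

\medskip
\noindent\textit{Step 3: Conclusion.}
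Let $x,y\in\Omega$ with $d(x)\geq d(y)$ and $\rho=|x-y|>0$. We claim that $|\nabla u(x)-\nabla u(y)|\leq C\rho^\alpha$. If $\rho<d(x)/4$, this is the second bound in \eqref{eq:grad}.

Otherwise $d(x),d(y)\leq4\rho$ and $|x^*-y^*|\leq9\rho$. Put $t=\rho\wedge b\geq c\rho$. In the ball $B_t(x^*+t\nu(x^*))\subset\Omega$, estimate \eqref{eq:expand} gives $|\ell_{x^*}-\ell_{y^*}|\leq C\rho^{1+\alpha}$. These functions are affine, so $|\nabla\ell_{x^*}-\nabla\ell_{y^*}|\leq C\rho^\alpha$. The claim now follows from the first bound in \eqref{eq:grad}, used at $x$ and at $y$.
\end{proof}

\appendix

\section{The range of exponents}\label{sec:app}

By \eqref{eq:hyp}, Theorem \ref{thm:explicit} is a consequence of the following.

\begin{prop}[Almost linear decay]\label{prop:sharp}
For every $\alpha\in(0,1)$, $\omega(r)\leq Cr^\alpha$ for all $r>0$.
\end{prop}

For this refinement we do use a blow-up and a reduction to one dimension, in the manner of \cite{RS16,Chan}. The new point is that the second derivative of a one-dimensional solution obeys a maximum principle. This gives a Liouville theorem for every power growth below $2$.

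\begin{lem}[Liouville theorem]\label{lem:Liouville}
Suppose $v\in C^{2s+}(\R^n_+)\cap C(\overline{\R^n_+})$ solves $\cL_{\R^n_+}v=0$, and $|v(x)|\leq Cx_n(1+|x|)^\alpha$ for some $\alpha\in(0,1)$. Then $v$ is a multiple of $x_n$.
\end{lem}

\begin{proof}
\textit{Step 1: $v$ depends only on $x_n$.}
Let $n\geq2$. Lemma \ref{lem:int}(b) with $\beta+2s>1$, applied to $v(x+x_n\,\cdot)$, gives $|\nabla v(x)|\leq C(1+|x|)^\alpha$. For a vector $\tau$ with $\tau_n=0$, the solution $V=v(\cdot+\tau)-v$ thus grows at most like $|x|^\alpha$, and it vanishes on $\p\R^n_+$. Fix $\gamma\in(\alpha,1)$ and let
\[
H(x)=\sum_{j<n}\operatorname{Re}\,(1+x_n+\mathrm ix_j)^\gamma\geq c(1+|x|)^\gamma.
\]
Since $H$ is harmonic, $\cL_{\R^n_+}H=0$ by the mean value property. If $\eps H-V$ were negative somewhere for some $\eps>0$, it would attain a negative minimum at an interior point $x$. By (P2) it would be constant in $B_{x_n}(x)$, hence negative at a boundary point, which is false. So $V\leq0$, and likewise $V\geq0$.

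\medskip
\noindent\textit{Step 2: Two equations for the second derivative.}
Writing $t=x_n$ and integrating out the tangential variables, we have
\begin{equation}\label{eq:1D}
\int_0^1\bigl(v(t+tz)+v(t-tz)-2v(t)\bigr)\kappa(z)\,dz=0\qquad\text{for }t>0,
\end{equation}
where
\[
\kappa(z)=\int_{|y'|^2<1-z^2}\frac{dy'}{(|y'|^2+z^2)^{(n+2s)/2}}\leq\frac C{|z|^{1+2s}},
\]
and $\kappa(z)=|z|^{-1-2s}$ if $n=1$. The kernel $\kappa$ is even, positive and non-increasing in $|z|\in(0,1)$.

Equation \eqref{eq:1D} is invariant under dilations. So, for $\eta\in C_c^\infty((0,\infty))$, the function $v_\eta(t)=\int v(\lambda t)\eta(\lambda)\,d\lambda$ is a smooth solution bounded by a multiple of $t(1+t)^\alpha$. The same is true of
\[
G(t):=t^2v_\eta''(t)=v_{(\lambda^2\eta)''}(t).
\]
On the other hand, Taylor's formula gives
\[
v_\eta(t+tz)+v_\eta(t-tz)-2v_\eta(t)=\int_{-z}^z(z-|\zeta|)\frac{G(t+t\zeta)}{(1+\zeta)^2}\,d\zeta.
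\]
Hence \eqref{eq:1D} for $v_\eta$ becomes
\[
\int_{-1}^1G(t+t\zeta)J(\zeta)\,d\zeta=0,
\qquad
J(\zeta)=\frac2{(1+\zeta)^2}\int_{|\zeta|}^1(z-|\zeta|)\kappa(z)\,dz.
\]
The monotonicity of $\kappa$ and the inequality $1-|\zeta|\leq1+\zeta$ give $0<J\leq\kappa$. By Fubini's theorem, $\int_{-1}^1(1+\zeta)^2J\,d\zeta=\int_{-1}^1z^2\kappa\,dz$. These two facts also show that $J$ is integrable.

\medskip
\noindent\textit{Step 3: The maximum principle.}
Define
\[
\cM\psi(t)=\PV\int_{-1}^1\bigl(\psi(t+tz)-\psi(t)\bigr)\kappa(z)\,dz-\int_{-1}^1\psi(t+tz)J(z)\,dz.
\]
By Step 2, $\cM G=0$, $\cM(t^2)=0$ and $\cM1=-\int J<0$. The ratio $G/(1+t^2)$ tends to $0$ at $0$ and at $\infty$. Suppose it has a positive maximum $\mu$, attained at $t_0$. Then $\psi=G-\mu(1+t^2)$ is non-positive and vanishes at $t_0$, so
\[
0<\mu\int_{-1}^1J\,dz=\cM\psi(t_0)=\int_{-1}^1\psi(t_0+t_0z)\bigl(\kappa(z)-J(z)\bigr)\,dz\leq0.
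\]
This contradiction shows that $G\leq0$, and likewise $G\geq0$. Thus every $v_\eta$ is a multiple of $t$. Letting $\eta$ concentrate at $1$, so is $v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Suppose $r^{-\alpha}\omega(r)$ is unbounded. Choose $r_k\geq1/k$ at which it is at least half of its supremum over $[1/k,\infty)$, and put $\omega_k=\omega(r_k)$. Since $\omega$ is bounded,
\begin{equation}\label{eq:rk}
r_k\to0,\qquad r_k/\omega_k\to0,\qquad\omega(Rr_k)\leq2R^\alpha\omega_k\quad\text{for }R\geq1.
\end{equation}

\medskip
\noindent\textit{Step 1: Two points away from the boundary.}
Pick solutions $u_k$ with $|\cL_\Omega u_k|\leq1$, points $z_k\in\p\Omega$, and points $x_k,y_k\in\Omega\cap B_{r_k}(z_k)$, such that $q_k=u_k/d$ satisfies $q_k(x_k)-q_k(y_k)\geq\omega_k/2$. By \eqref{eq:decay} and \eqref{eq:rk}, there is $\rho\in(0,\frac12)$ with $\omega(2\rho r_k)\leq\omega_k/8$ for large $k$. If $d(x_k)<\rho r_k$, replace $x_k$ by $x_k^*+\rho r_k\nu(x_k^*)$. This changes $q_k(x_k)$ by at most $\omega_k/8$. After doing the same for $y_k$, we have
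\begin{equation}\label{eq:points}
x_k,y_k\in B_{2r_k}(z_k),\qquad d(x_k),d(y_k)\geq\rho r_k,\qquad q_k(x_k)-q_k(y_k)\geq\omega_k/4.
\end{equation}

\medskip
\noindent\textit{Step 2: The limit.}
For each $k$ use coordinates in which $z_k=0$ and $\nu(z_k)=e_n$. Let $\Omega_k=\Omega/r_k$ and $d_k=\dist(\cdot,\R^n\setminus\Omega_k)$. The two tangent balls show that $d_k\to(x_n)_+$ locally uniformly. Define
\[
v_k(x)=\frac{u_k(r_kx)-q_k(y_k)\,d(r_kx)}{r_k\omega_k}=d_k(x)\,\frac{q_k(r_kx)-q_k(y_k)}{\omega_k}
\]
in $\Omega_k$, and $v_k=0$ outside. By \eqref{eq:rk}, $|v_k|\leq Cd_k(1+|x|)^\alpha$. By (P3), Lemma \ref{lem:linear} and \eqref{eq:Ld}, $|\cL_{\Omega_k}v_k|\leq Cr_k/\omega_k\to0$ on bounded sets.

Lemma \ref{lem:int}(a) gives uniform H\"older bounds on compact subsets of $\R^n_+$. Together with the bound on $|v_k|$, they show that a subsequence converges locally uniformly in $\R^n$. The limit $v$ is locally H\"older continuous in $\R^n_+$ and satisfies $|v|\leq C(x_n)_+(1+|x|)^\alpha$.

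For any $R>0$, identity \eqref{eq:split} holds in $\Omega_k\cap B_{R/2}$ with $W=v_k\mathbf 1_{B_R}$, $d=d_k$ and $g=\cL_{\Omega_k}v_k$. Passing to the limit, it holds in $\R^n_+\cap B_{R/2}$ in the sense of distributions with $W=v\mathbf 1_{B_R}$, $d=x_n$ and $g=0$. The right-hand side is locally H\"older continuous, so $v\in C^{2s+}(\R^n_+)$ by \eqref{eq:frac2}. The identity therefore holds pointwise, which means that $\cL_{\R^n_+}v=0$.

\medskip
\noindent\textit{Step 3: The contradiction.}
By Lemma \ref{lem:Liouville}, $v/x_n$ is constant in $\R^n_+$. But by \eqref{eq:points}, a subsequence of $(x_k/r_k,y_k/r_k)$ converges to a pair of points of $\R^n_+$ at which the values of $v/x_n$ differ by at least $\frac14$.
\end{proof}

\end{document}
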